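\documentclass[11pt]{amsart}

\parskip=\smallskipamount

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\dbar}{\bar{\partial}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Oka principle on 1-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a fiber bundle of class $\cA^k$ with Oka fiber over a compact 1-convex domain with strongly pseudoconvex boundary. Stopar proved the Oka principle for sections of $Z$, with $\cC^k$ approximation and with interpolation on the exceptional set, assuming that certain sprays exist near that set. We give a short proof which starts from the convex approximation property and does not need this assumption. Sprays are obtained from a single power series, and critical points are crossed by factoring a spray through a convex set. The corresponding Mergelyan-type theorem for holomorphic submersions follows by the same method.
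\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Oka theory reduces nonlinear problems about holomorphic sections to the linear $\dbar$-equation. In the work of Grauert \cite{Gra1} the reduction relies on Lie groups, and since Gromov \cite{Gro} it has been made by sprays. Forstneri\v c \cite{For3} showed that local sprays, together with Runge approximation on convex sets for maps to the fiber, yield the Oka principle over Stein manifolds. Drinovec Drnov\v sek and Forstneri\v c \cite{DF1}, \cite{DF2} carried this method up to the boundary of a strongly pseudoconvex Stein domain; for H\"older--Zygmund classes see \cite{For5}.

Over a 1-convex base the graph of a section need not have a Stein neighborhood, so the usual source of sprays is lost. Homogeneous fibers were treated by Henkin and Leiterer \cite{HL2}, and more general submersions by Prezelj \cite{Pre1}. The construction of sprays in \cite{Pre1} had a gap (see the appendix of \cite{FL1}), which was filled in \cite{Pre2} by means of Nakano positive metrics on conic neighborhoods of the graph. In the meantime Stopar \cite{Sto} had proved the Oka principle up to the boundary under a hypothesis, Condition $\mathcal E$, which postulates sprays near the exceptional set. This is the main theorem of \cite{Sto} (Theorem 3.3 there). Forstneri\v c and L\'arusson \cite{FL2} used it to show that projective Oka manifolds are elliptic.

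We give a shorter proof of Stopar's theorem, without Condition $\mathcal E$. The domain of the section is still enlarged by bumps, as in \cite{HL2}, \cite{DF2}, \cite{Sto}, but most of the analysis is replaced by three observations.
\begin{itemize}
\item The obstructions to solving $\dbar$ with $\cC^k$ bounds form a finite dimensional space, on which a peak function acts with small eigenvalues. The Cayley--Hamilton theorem then gives a function $g$ which annihilates all obstructions and has no zeros near the peak. This replaces the construction of an ambient Stein domain around the Remmert reduction in \cite[\S4]{Sto}.
\item The Cauchy--Riemann equation for sections near a given one reads $\dbar u=O(u^2)$. After the substitution $u=gv$ its right hand side is divisible by $g$, so it can be solved by a power series. This gives a spray over the whole domain at once, and only single sections ever have to be glued.
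\item Near the attaching sphere of a handle, a spray factors holomorphically through a convex set. Thus convex approximation also handles the critical points, and Mergelyan's theorem on handlebodies \cite[Theorem 3.2]{For2} is not needed.
\end{itemize}
We do not assume the Oka principle in the Stein case, Theorems A and B up to the boundary, the existence of Stein neighborhoods of graphs, or any result of \cite{Pre1}, \cite{Pre2}, \cite{Sto}.

Sec.\ \ref{sec:sprays} contains the definitions and the statement on sprays, and Sec.\ \ref{sec:main} the main results. In Sec.\ \ref{sec:preliminaries} we list the classical facts that we use and prove four lemmas. Sections are glued in Sec.\ \ref{sec:gluing}, sprays are constructed in Sec.\ \ref{sec:existence}, and the main results are proved in Sec.\ \ref{sec:approximation}.

\section{Sprays of sections and caps}
\label{sec:sprays}

Throughout, $X$ is a complex manifold of dimension $n$, and $l\ge2$ and $0\le k\le l$ are integers. Domains may be disconnected or empty. A \emph{compact strongly pseudoconvex domain} is a compact set $A\subset X$ with a $\cC^l$ defining function which is strictly plurisubharmonic and noncritical near $\partial A$. The interior of $A$ is 1-convex. Its \emph{exceptional set} $E$ is its largest compact analytic subset without isolated points. The Remmert reduction maps the interior properly onto a Stein space, contracts $E$ to a finite set, and is biholomorphic elsewhere \cite{Gra2}, \cite{Nar}.

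A map is \emph{of class $\cA^k$} if it is of class $\cC^k$ and holomorphic in the interior of its domain. For a relatively open set $U\subset A$ we denote by $\cA^k(U)$ the Banach algebra of such functions with finite $\cC^k$ norm. A fiber bundle is of class $\cA^k$ if its transition maps are.

Let $\pi:Z\to A$ be such a bundle, or the restriction of a holomorphic submersion onto $X$, with fibers of dimension $m$ and vertical tangent bundle $VTZ$. By Cauchy's formula, fiber derivatives of the transition maps are again of class $\cA^k$. Hence $f^*VTZ$ is a vector bundle of class $\cA^k$ whenever $f$ is a section of class $\cA^k$.

\begin{definition}
Let $P\subset\CC^m$ be a polydisc centered at $0$. A \emph{spray} over $A$ with \emph{core} $f$ is a map $F:A\times P\to Z$ of class $\cA^k$ with $\pi(F(x,t))=x$ and $F(x,0)=f(x)$. It is \emph{dominating} on $C\subset A$ if $\partial_tF(x,0):\CC^m\to VT_{f(x)}Z$ is an isomorphism for all $x\in C$. It \emph{fixes} $E$ if $F(x,t)=f(x)$ for all $x\in E$ and $t\in P$.
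\end{definition}

We shrink $P$ whenever convenient. Domination will be needed only on sets of the following kind.

\begin{definition}
A \emph{cap} of $A$ is a pair $(C,B)$ of subsets of $A$ such that
\begin{enumerate}
\item[(i)] $C=A\cap\{|h|\ge1\}$ for a function $h$ holomorphic near $A$, and
\item[(ii)] $B$ is a compact strongly pseudoconvex domain which lies in a coordinate chart and is a neighborhood of $C$ relative to $A$.
\end{enumerate}
\end{definition}

If a set $C$ as in (i) lies in an open coordinate ball $W$, then there is a cap $(C,B)$ with $B\subset W$. Indeed, intersect $A$ with a slightly smaller closed ball in general position and round the corner by a regularized maximum. In the same way, every point of $A$ has arbitrarily small relative neighborhoods which are compact strongly pseudoconvex domains.

\begin{theorem}\label{spray}
Let $\pi:Z\to A$ be as above, $(C,B)$ a cap of $A$, and $f:A\to Z$ a section of class $\cA^k$. If $f^*VTZ$ has a frame of class $\cA^k$ over $B$, then $f$ is the core of a spray over $A$ which is dominating on $C$ and fixes $E$.
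\end{theorem}

The proof is given in Sec.\ \ref{sec:existence}. The closest earlier results are \cite[Theorem 1.2]{Pre2}, on sprays over relatively compact subsets of a 1-convex manifold, and \cite[Theorem 2.5]{Sto}, which gives domination on all of $A\setminus E$ under Condition $\mathcal E$. We neither need nor prove this stronger domination.

\section{The main results}
\label{sec:main}

The first result is \cite[Theorems 3.1 and 8.1]{Sto} with Condition $\mathcal E$ omitted. Here it is a by-product, and it is not used in the proof of the Oka principle.

\begin{theorem}\label{mergelyan}
Let $\bar D\subset X$ be a compact strongly pseudoconvex domain with exceptional set $E$, let $\pi:Z\to X$ be a holomorphic submersion, and let $f:\bar D\to Z$ be a section of class $\cA^k$. Then $f$ is a $\cC^k(\bar D)$ limit of sections holomorphic in neighborhoods of $\bar D$. Each of them is homotopic to $f$ over $\bar D$ through sections of class $\cA^k$, by a homotopy fixed on $E$.
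\end{theorem}

\begin{definition}
A complex manifold $Y$ is \emph{Oka} if, for every $N$ and every compact convex set $K\subset\CC^N$, each holomorphic map from a neighborhood of $K$ to $Y$ is a uniform limit on $K$ of entire maps $\CC^N\to Y$.
\end{definition}

The main theorem is \cite[Theorem 3.3]{Sto}, again with Condition $\mathcal E$ omitted.

\begin{theorem}\label{oka}
Let $D\Subset D'\Subset X$ be 1-convex domains with strongly pseudoconvex $\cC^l$ boundaries and a common exceptional set $E$, and assume that $\bar D$ is $\OO(D')$-convex. Let $\pi:Z\to\bar D'$ be a fiber bundle of class $\cA^k$, $0\le k\le l$, whose fiber $Y$ is Oka. Let $f_0:\bar D'\to Z$ be a continuous section, of class $\cA^k$ on $\bar D$. Then there is a homotopy of continuous sections $f_s:\bar D'\to Z$, $s\in[0,1]$, such that
\begin{enumerate}
\item[(i)] all $f_s|_{\bar D}$ are of class $\cA^k$ and lie in a prescribed $\cC^k(\bar D)$ neighborhood of $f_0|_{\bar D}$,
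\item[(ii)] $f_s=f_0$ on $E$ for all $s$, and
\item[(iii)] $f_1$ is of class $\cA^k$ on $\bar D'$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}
\label{sec:preliminaries}

Besides textbook facts on plurisubharmonic exhaustion functions and compact operators, we use the following classical results.

\begin{enumerate}
\item[(A)] On a compact strongly pseudoconvex domain $B\subset\CC^n$ of class $\cC^l$ there is a bounded linear operator $T_B$ from $\dbar$-closed $(0,1)$-forms of class $\cC^k(B)$ to $\cC^{k,1/2}(B)$ with $\dbar T_B\alpha=\alpha$. See \cite[Theorem 2.5.3]{For4}, and \cite[Chapter 2]{HL1} for $k=0$, where $\dbar$ is taken in the sense of distributions.
\item[(B)] If $u$ is a continuous plurisubharmonic function on a Stein space, $K$ is compact and $u(p)>\max_Ku$, then $|h(p)|>\max_K|h|$ for some global holomorphic function $h$ \cite{Nar}.
\item[(C)] A compact subset of $\RR^N\subset\CC^N$ is polynomially convex. Hence, by the Oka--Weil theorem, a function holomorphic near it is a uniform limit of polynomials on some neighborhood of it.
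\item[(D)] A real analytic manifold embeds as a closed real analytic submanifold of some $\RR^q$ \cite{Gra2}. The nearest point projection onto it is a real analytic retraction of a neighborhood.
\item[(E)] Consider a fiber bundle over $L$, where $K\subset L$ are compact absolute neighborhood retracts. A homotopy of sections over $K$ extends over $L$ with any given extension of its initial section. If $K$ is a deformation retract of $L$, then extensions of both end sections can be prescribed.
\item[(F)] The group $GL_m(\CC)$ is an Oka manifold (\cite{Gra1}; see \cite[Chapter 5]{For4}).
\end{enumerate}

We begin with the linear theory. Part (i) of the next lemma is the familiar finiteness argument; compare \cite{Gra2}, \cite{HL1}.

\begin{lemma}\label{linear}
Let $V$ be a vector bundle of class $\cA^k$ and rank $m$ over a compact strongly pseudoconvex domain $A$. Let $(C,B)$ be a cap of $A$ such that $V$ has a frame of class $\cA^k$ over $B$. Denote by $\cZ$ the Banach space of $\dbar$-closed $V$-valued $(0,1)$-forms of class $\cC^k(A)$, and put $\cB=\cZ\cap\dbar\,\cC^k(A,V)$.
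\begin{enumerate}
\item[(i)] $\cB$ is closed and of finite codimension in $\cZ$, and there is a bounded linear operator $T:\cB\to\cC^k(A,V)$ with $\dbar T\alpha=\alpha$.
\item[(ii)] There is a function $g$, holomorphic near $A$, which vanishes on $E$, has no zeros on $C$, and satisfies $g\cZ\subset\cB$.
\item[(iii)] There are sections $s_1,\dots,s_m:A\to V$ of class $\cA^k$ which form a frame over $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cover $A$ by the relative interiors of finitely many compact strongly pseudoconvex domains $B_i\subset A$, each lying in a chart over which $V$ is trivial. Let $\{\chi_i\}$ be a subordinate smooth partition of unity, and set $T_0\alpha=\sum\chi_iT_{B_i}\alpha$ for $\alpha\in\cZ$. Then
$$\dbar T_0\alpha=\alpha+K\alpha,\qquad K\alpha=\sum(T_{B_i}\alpha)\,\dbar\chi_i .$$
By (A) and the Arzel\`a--Ascoli theorem, $K:\cZ\to\cZ$ is compact. So $I+K$ has closed range of finite codimension and a bounded right inverse on this range. Since $\cB$ contains the range, it is closed and of finite codimension. Define $T$ on the range as the right inverse followed by $T_0$. Extend it to $\cB$ by choosing primitives for a basis of a complement.

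(ii) Let $h$ be the function defining $C$. Choose a smooth function $\chi$ on $A$, equal to $1$ near $C$ and supported in the relative interior of $B$. If $\alpha\in\cZ$ vanishes near $C$, then $|h|\le r$ on its support for some $0<r<1$, so
\begin{equation}\label{decay}
\|h^j\alpha\|_{\cC^k(A)}=O(j^kr^j)\longrightarrow0\qquad(j\to\infty).
\end{equation}
Every class $[\alpha]\in\cZ/\cB$ has such a representative, namely $\alpha-\dbar(\chi T_B\alpha)$. Hence all eigenvalues of multiplication by $h$ on the finite dimensional space $\cZ/\cB$ lie in the open unit disc. If $\kappa$ is the characteristic polynomial of this operator, then $\kappa(h)$ has no zeros on $C$, and $\kappa(h)\cZ\subset\cB$ by the Cayley--Hamilton theorem.

The function $h$ is constant on each of the finitely many connected components of $E$. No such component lies in a chart, so none meets $C$. Thus $g=\kappa(h)\prod_{\zeta\in h(E)}(h-\zeta)$ has the required properties.

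(iii) Let $e_1,\dots,e_m$ be the frame over $B$. By (ii) we can form the sections
$$s_{i,j}=\chi gh^je_i-T\big(gh^je_i\,\dbar\chi\big),$$
which are of class $\cA^k$ on $A$. The last term tends to $0$ as $j\to\infty$, by \eqref{decay}. On $C$ we have $\chi=1$ and $|gh^j|\ge\min_C|g|>0$, so $s_{i,j}/(gh^j)\to e_i$ uniformly on $C$. Take $s_i=s_{i,j}$ for a large $j$.
\end{proof}

Caps come from peak functions. We call a real $\cC^l$ function $\rho$ on an open subset of $X$ \emph{admissible at} $c\in\RR$ if $\{\rho\le c'\}$ is compact for some $c'>c$ and $\rho$ is strictly plurisubharmonic near $\{\rho=c\}$. Critical points are allowed.

\begin{lemma}\label{peak}
Let $\rho$ be admissible at $c$, and let $W$ be an open neighborhood of a point $p$ with $\rho(p)=c$. There is a function $h$, holomorphic near $\{\rho\le c\}$, with $|h(p)|>2$ and $|h|<1$ on $\{\rho\le c\}\setminus W$.
\end{lemma}

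\begin{proof}
For small $\eta>0$ the manifold $\{\rho<c+\eta\}$ is 1-convex, and by the maximum principle its exceptional set lies in $\{\rho<c-\eta\}$. Let $\chi\ge0$ be smooth, $\cC^2$ small, supported in $W\cap\{|\rho-c|<\eta\}$, and positive at $p$. Then $u=\max\{\rho+\chi,c-\eta\}$ is plurisubharmonic and constant near the exceptional set, so it descends to the Remmert reduction. We have $u(p)>c\ge u$ on $\{\rho\le c\}\setminus W$. Take a high power of a suitable multiple of the function given by (B).
\end{proof}

Let $A\subset A'$ be compact strongly pseudoconvex domains, $W$ a coordinate ball, and $h$ a function holomorphic near $A'$. We say that $A'$ arises from $A$ by the \emph{convex bump} $(W,h)$ if $A\cap\bar W$ is convex with nonempty interior, $A$ is a deformation retract of $A'$, and
$$A'\setminus A\subset\{|h|>2\},\qquad A'\cap\{|h|\ge1\}\subset W .$$

\begin{lemma}\label{bumps}
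Let $\rho$ be admissible at a regular value $c$. There exist $\eta>0$, pairs $(W_i,h_i)$ with arbitrarily small balls $W_i$, and smooth functions $\chi_i\ge0$ $(i=1,\dots,J)$ with the following properties. We have $\sum\chi_i\le1$, with equality on $\{|\rho-c|\le\eta\}$. The sets
\begin{equation}\label{family}
\{\rho\le c'+\epsilon_1\chi_1+\dots+\epsilon_J\chi_J\},\qquad |c'-c|\le\eta,\quad0\le\epsilon_i\le2\eta,
\end{equation}
are compact strongly pseudoconvex domains, and increasing one $\epsilon_i$ changes such a domain by the convex bump $(W_i,h_i)$.
\end{lemma}

\begin{proof}
At each $p\in\{\rho=c\}$ take the Levi polynomial of $\rho$ as one of the coordinates. Then the real Hessian of $\rho$ is positive definite on a small closed ball $\bar W$ centered at $p$. Let $h$ be given by Lemma \ref{peak}. Finitely many of the sets $W\cap\{|h|>2\}$ cover $\{\rho=c\}$; let $\{\chi_i\}$ be a subordinate partition of unity near this level set.

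For small $\eta$ the functions $\rho-c'-\sum\epsilon_i\chi_i$ are $\cC^2$ close to $\rho-c$. So they are convex on each $\bar W_i$ and strictly plurisubharmonic near their zero sets, and $|h_i|<1$ on the part of \eqref{family} outside $W_i$. All the zero sets are transverse to one fixed smooth vector field, whose flow gives the deformation retractions.
\end{proof}

The last lemma will be used at critical points. It holds for every complex manifold $Y$.

\begin{lemma}\label{factor}
Let $M\subset\RR^N\subset\CC^N$ be compact and convex, $S\subset M$ compact, and $f:M\to Y$ continuous. Let $F$ be a holomorphic map from a neighborhood of $S$ in $\CC^N$ to $Y$ with $F=f$ on $S$. Then there exist a convex open set $\Omega$ in a complex Euclidean space, a holomorphic map $R:\Omega\to Y$, a continuous map $\psi:M\to\Omega$, and a holomorphic map $\varphi$ from a neighborhood of $S$ in $\CC^N$ to $\Omega$, such that
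$$f=R\circ\psi\ \text{ on }M,\qquad F=R\circ\varphi\ \text{ near }S,\qquad\varphi=\psi\ \text{ on }S.$$
\end{lemma}

\begin{proof}
By (D), regard $Y$ as a real analytic submanifold of $\RR^q$. Choose $\epsilon>0$ so that the retraction $r$ onto $Y$ is defined on the $3\epsilon$-neighborhood of $f(M)$, and a polynomial map $\Pi:\RR^N\to\RR^q$ with $|\Pi-f|<\epsilon$ on $M$. The map
$$R(x,w)=r(\Pi(x)+w)$$
is real analytic near the compact convex set $M\times\{|w|\le\epsilon\}\subset\RR^{N+q}$. Since $Y$ is a complex manifold, $R$ extends to a holomorphic map $\Omega\to Y$ on a convex neighborhood $\Omega\subset\CC^{N+q}$ of this set. Put $\psi(x)=(x,f(x)-\Pi(x))$.

For real $x$ near $S$ put $\varphi(x)=(x,F(x)-\Pi(x))\in\RR^{N+q}$. This map is real analytic, so it extends holomorphically to a neighborhood of $S$, with values in $\Omega$. The identity $R\circ\varphi=F$ holds at real points near $S$, and hence on a complex neighborhood of $S$.
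\end{proof}

\section{Gluing method}
\label{sec:gluing}

The following is a version without parameters of the splitting lemma of \cite[Theorem 3.2]{DF1}; compare \cite[\S5]{Sto}.

\begin{proposition}\label{glue}
Let $(C,B)$ be a cap of a compact strongly pseudoconvex domain $A'$. Let $A'=U\cup U'$, where $U$ and $U'$ are relatively open and $U\cap U'\subset C$. Suppose that maps $\gamma_j:(U\cap U')\times P\to\CC^m$ of class $\cA^k$ converge in the $\cC^k$ norm to $(x,t)\mapsto t$. Then for large $j$ there are $a_j\in\cA^k(U)^m$ and $b_j\in\cA^k(U')^m$, tending to $0$, with
$$a_j(x)=\gamma_j(x,b_j(x)),\qquad x\in U\cap U'.$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{linear} to the trivial bundle $A'\times\CC^m$. Choose a smooth function $\chi$ equal to $0$ near $A'\setminus U'$ and to $1$ near $A'\setminus U$. For $c\in\cA^k(U\cap U')^m$ the form $\omega=c\,\dbar\chi$, extended by zero, belongs to $\cZ$ and has support in $C$. Hence $\omega=g\cdot(\omega/g)\in\cB$. The formulas
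$$\cL c=\chi c-T\omega,\qquad\cL'c=(\chi-1)c-T\omega$$
define bounded linear operators into $\cA^k(U)^m$ and $\cA^k(U')^m$, with $\cL c-\cL'c=c$ on $U\cap U'$.

Write $\gamma_j(x,t)-t=\sum_\mu c_{j,\mu}(x)t^\mu$. Cauchy's estimates give $\|c_{j,\mu}\|_{\cC^k}\le\epsilon_jr^{-|\mu|}$ with a fixed $r>0$ and $\epsilon_j\to0$. So the maps
$$\Phi_j(c)=\gamma_j(\cdot,\cL'c)-\cL'c=\sum_\mu c_{j,\mu}\,(\cL'c)^\mu$$
are defined on a fixed closed ball about $0$ in $\cA^k(U\cap U')^m$, on which their norms and Lipschitz constants tend to $0$. For large $j$ the contraction principle gives fixed points $c_j\to0$. Take $a_j=\cL c_j$ and $b_j=\cL'c_j$.
\end{proof}

We apply this as follows. Let $F$ be a spray over a domain containing $U$, dominating on a compact set $K\supset U\cap U'$. Assume that $Z$ is trivial with fiber $Y$ over $K\cup U'$, so that sections there are maps to $Y$. Let $G_j:(K\cup U')\times P\to Y$ be maps of class $\cA^k$ which converge to $F$ in the $\cC^k$ norm on $K\times P$. By the inverse function theorem, after shrinking $P$, the maps
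\begin{equation}\label{transition}
\gamma_j(x,\cdot)=F(x,\cdot)^{-1}\circ G_j(x,\cdot),\qquad x\in K,
\end{equation}
are defined for large $j$ and converge to $(x,t)\mapsto t$ in the $\cC^k$ norm. Proposition \ref{glue} then yields sections of class $\cA^k$ over $A'$, given by
\begin{equation}\label{glued}
f^j(x)=\begin{cases}F(x,a_j(x)),&x\in U,\\ G_j(x,b_j(x)),&x\in U'.\end{cases}
\end{equation}

\section{Existence of sprays}
\label{sec:existence}

We use power series and majorants in the manner of Kodaira \cite{Kod}. Patching fiberwise holomorphic maps by a partition of unity on the base, and multiplying by a function which vanishes on $E$, are devices that also occur in \cite{Pre1}, \cite{Pre2}. The substitution $u=gv$ resembles the one in Tougeron's implicit function theorem.

\begin{proof}[Proof of Theorem \ref{spray}]
Let $V=f^*VTZ$, and let $T$, $g$ and $s_1,\dots,s_m$ be given by Lemma \ref{linear}. A component of $A$ on which $g\equiv0$ misses $C$, and there we put $F(x,t)=f(x)$. So we may assume that the zero set of $g$ is nowhere dense.

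\smallskip\noindent\emph{Step 1: The equation.}
Cover $A$ by finitely many small relatively open sets $U_i$. Local fiber coordinates give fiber preserving maps $w_i$ of class $\cA^k$, from a neighborhood of $f(\bar U_i)$ in $Z$ to $V$, which send $f(x)$ to $0$ and whose vertical differential at $f(x)$ is the identity of $V_x$. Let $\{\chi_i\}$ be a smooth partition of unity subordinate to $\{U_i\}$. The map $\sum\chi_iw_i$ has the same normalization along $f$, so it has an inverse $e$ near the zero section of $V$. The maps $e$ and $\phi_i=w_i\circ e$ are of class $\cC^k$, holomorphic on fibers, and smooth over the interior of $A$. They satisfy
$$\phi_i(u)=u+O(|u|^2),\qquad\sum\chi_i\phi_i(u)=u .$$

Put $q(u)=\sum\phi_i(u)\,\dbar\chi_i$. As $\sum\dbar\chi_i=0$, the fiberwise Taylor series of $q$ has the form $\sum_{r\ge2}q_r(u,\dots,u)$ with symmetric $r$-linear $q_r$. By Cauchy's estimates there is a constant $\Gamma_0$ such that, for all $\cC^k$ sections $u_1,\dots,u_r$,
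\begin{equation}\label{cauchy}
\|q_r(u_1,\dots,u_r)\|_{\cC^k}\le\Gamma_0^r\,\|u_1\|_{\cC^k}\cdots\|u_r\|_{\cC^k}.
\end{equation}

Let $u$ be a small section of $V$, smooth in the interior. Differentiating $u=\sum\chi_i\phi_i(u)$ gives $\dbar u-q(u)=\sum\chi_i\,\dbar(\phi_i(u))$. Since $w_i\circ w_j^{-1}$ is holomorphic, its vertical differential maps $\dbar(\phi_j(u))$ to $\dbar(\phi_i(u))$. Hence, in the interior of $U_j$,
\begin{equation}\label{CR}
\dbar u-q(u)=L_j(u)\,\dbar(\phi_j(u)),
\end{equation}
where the endomorphism $L_j(u)$ of $V$ is fiberwise holomorphic in $u$ and $L_j(0)=I$.

\smallskip\noindent\emph{Step 2: A formal solution.}
We construct homogeneous polynomials $v_\nu(t)$ of degree $\nu$ in $t\in\CC^m$, with coefficients in $\cC^k(A,V)$ that are smooth in the interior, such that $u^\nu=g(v_1+\dots+v_\nu)$ satisfies
\begin{equation}\label{formal}
\dbar u^\nu-q(u^\nu)=O(|t|^{\nu+1}).
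\end{equation}
Start with $v_1=\sum t_is_i$. Suppose that $\nu\ge2$ and that $v=v_1+\dots+v_{\nu-1}$ has been found. Let $\beta_\nu$ be the part of degree $\nu$ in $t$ of
$$\sum_{r\ge2}g^{r-2}q_r(v,\dots,v).$$
Since $u^{\nu-1}=gv$ has degree less than $\nu$, the inductive hypothesis gives
$$\dbar u^{\nu-1}-q(u^{\nu-1})=-g^2\beta_\nu+O(|t|^{\nu+1}).$$
By \eqref{CR} and $L_j(0)=I$, the form $\dbar(\phi_j(u^{\nu-1}))$ has the same expansion. So the coefficients of $g^2\beta_\nu$ are locally exact, and $g^2\dbar\beta_\nu=0$. As $\beta_\nu$ is smooth in the interior and $g\ne0$ on a dense set, we get $\dbar\beta_\nu=0$. By Lemma \ref{linear}(ii) we may therefore define, coefficient by coefficient,
$$v_\nu=T(g\beta_\nu).$$
This is smooth in the interior by the regularity of $\dbar$ on sections, and $\dbar(gv_\nu)=g^2\beta_\nu$ gives \eqref{formal}.

\smallskip\noindent\emph{Step 3: Convergence.}
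Let $y_\nu$ be the sum of the $\cC^k$ norms of the coefficients of $v_\nu$. By \eqref{cauchy} and the boundedness of $T$, there is a constant $\Gamma$ such that, for every $\nu\ge2$, the number $y_\nu$ is at most the coefficient of $\zeta^\nu$ in
$$\sum_{r\ge2}\Gamma^r\big(y_1\zeta+\dots+y_{\nu-1}\zeta^{\nu-1}\big)^r .$$
By induction, $\sum y_\nu\zeta^\nu$ is majorized by the solution $y(\zeta)$ of
$$y=y_1\zeta+\frac{\Gamma^2y^2}{1-\Gamma y},\qquad y(0)=0,$$
which is holomorphic near $0$ by the implicit function theorem. So $u=g\sum v_\nu$ converges to a holomorphic map $P\to\cC^k(A,V)$ on a small polydisc $P$.

Put $F(x,t)=e(u(x,t))$; this map is of class $\cC^k$. By \eqref{CR} and \eqref{formal} we have $\dbar(\phi_j(u^\nu))=O(|t|^{\nu+1})$ for all $\nu$. Thus every Taylor coefficient in $t$ of $w_j\circ F=\phi_j(u)$ is holomorphic in the interior of $U_j$, and $F$ is a spray with core $f$. It fixes $E$ because $g=0$ there. It is dominating on $C$ because $\partial_{t_i}F(\cdot,0)=gs_i$.
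\end{proof}

\section{Approximation of sections}
\label{sec:approximation}

We first cross a single bump.

\begin{proposition}\label{step}
Let $A'$ arise from $A$ by a convex bump $(W,h)$, and let $Z\to A'$ be a fiber bundle of class $\cA^k$ with Oka fiber $Y$, trivial over $A'\cap\bar W$. Let $F$ be a spray over $A$ which is dominating on $K=A\cap\{|h|\ge1\}$. Then there are sections $f^j:A'\to Z$ of class $\cA^k$ and maps $a_j\to0$ in $\cA^k(A)^m$ such that $f^j=F(\cdot,a_j)$ on $A$.
\end{proposition}

\begin{proof}
Regard $F$ as a map $(A\cap\bar W)\times P\to Y$ and shrink $P$. Composing $F$ with contractions towards an interior point of $A\cap\bar W$, we approximate it in the $\cC^k$ norm by maps holomorphic near the convex set $(A\cap\bar W)\times\bar P$. By the Oka property and Cauchy's estimates, $F$ is a $\cC^k$ limit on this set of entire maps $G_j:\CC^{n+m}\to Y$.

Let $U=A'\cap\{|h|<2\}\subset A$ and $U'=A'\cap\{|h|>1\}\subset W$, and define $f^j$ by \eqref{glued}. The maps \eqref{transition} are defined over all of $K$, so the formula $a_j=\gamma_j(\cdot,b_j)$ on $A\cap U'$ extends $a_j$ from $U$ to $A$ as required.
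\end{proof}

\begin{proof}[Proof of Theorem \ref{mergelyan}]
Apply Lemma \ref{bumps} to a defining function of $\bar D$, with $c=c'=0$. Take the balls so small that each $f(\bar D\cap\bar W_i)$ lies in a product chart of $Z$, of the form (a neighborhood of $\bar W_i$)${}\times{}$(a ball in $\CC^m$). We make $\epsilon_1,\dots,\epsilon_J$ in \eqref{family} positive one at a time, keeping this property.

At the $i$-th step we have a section of class $\cA^k$ over a domain $A$ with $\epsilon_i=0$. Let $A'$ be the domain with $\epsilon_i=\eta$. The product chart supplies the frame needed in Theorem \ref{spray}, and we obtain a spray $F$ fixing $E$. Run the proof of Proposition \ref{step} in this chart, with $Y=\CC^m$, and fix a large $j$. Over $A\cap U'$ the values of $f^j$ lie in the chart. By continuity, $f^j$ defines a section of $Z$ over the domain with a sufficiently small $\epsilon_i>0$, and the condition on all the charts persists. Over $A$ it is joined to the previous section by $F(\cdot,sa_j)$, $0\le s\le1$. After $J$ steps the domain contains $\bar D$ in its interior.
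\end{proof}

\begin{proof}[Proof of Theorem \ref{oka}]
We first prove the theorem for bundles $Z$ with the following property, and then show that every bundle has it.

\begin{enumerate}
\item[(S)] Let $A\subset\bar D'$ be a compact strongly pseudoconvex domain with exceptional set $E$, let $(C,B)$ be a cap of $A$, and let $f:A\to Z$ be a section of class $\cA^k$ such that $f^*VTZ$ is \emph{topologically} trivial over $B$. Then $f$ is the core of a spray over $A$ which is dominating on $C$ and fixes $E$.
\end{enumerate}

For compact domains $\bar D\subset A\subset A'\subset\bar D'$, a \emph{small deformation on $A$} means a homotopy of continuous sections over $\bar D'$ which satisfies (i) and (ii) of the theorem with $A$ in place of $\bar D$. Write $A\prec A'$ if every continuous section over $\bar D'$ of class $\cA^k$ on $A$ can be made of class $\cA^k$ on $A'$ by an arbitrarily small deformation on $A$. This relation is transitive, and we must show that $\bar D\prec\bar D'$.

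We use the customary exhaustion. Since $\bar D$ is $\OO(D')$-convex, pulling back from the Remmert reduction gives a smooth function $\sigma$ on $D'$ which is strictly plurisubharmonic off $E$, negative on $\bar D$, and positive outside a thin neighborhood of $\bar D$. Let $\rho_D$ and $\rho_{D'}$ be defining functions, strictly plurisubharmonic near the respective boundaries. By regularized maxima, pass from $\rho_D$ to a large multiple of $\sigma$ just outside $\partial D$, and from there to a much larger multiple of $\rho_{D'}+\epsilon$, with $\epsilon>0$ small, just inside $\partial D'$. The result is a $\cC^l$ function $\rho$ near $\bar D'$ which has $\bar D$ and $\bar D'$ as regular sublevel sets and is strictly plurisubharmonic near $\bar D'\setminus D$.

After a small perturbation with compact support in $D'\setminus\bar D$, the critical points of $\rho$ in this set are finite in number, lie on distinct levels, and are nice \cite[\S3.9]{For4}. This means that, in holomorphic coordinates centered at such a point $p$,
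\begin{equation}\label{normal}
\rho=\rho(p)+Q-|\xi|^2,\qquad Q=\sum_{i=1}^d\lambda_i(\operatorname{Im}z_i)^2+Q'(z_{d+1},\dots,z_n),
\end{equation}
where $\xi=(\operatorname{Re}z_1,\dots,\operatorname{Re}z_d)$, all $\lambda_i\ge\lambda>1$, and $Q'$ is a positive definite real quadratic form. Put $A_c=\{\rho\le c\}$. By transitivity it suffices to treat two cases.

\medskip\noindent\emph{The noncritical case.}
We show that $A_a\prec A_b$ if $[a,b]$ contains no critical value. The argument applies to any function which is admissible and noncritical at all levels in $[a,b]$ and whose corresponding sublevel sets lie between $\bar D$ and $\bar D'$.

Subdividing $[a,b]$, we may assume that it lies in an interval $[c-\eta,c+\eta]$ from Lemma \ref{bumps}, with $Z$ trivial over each $\bar D'\cap\bar W_i$. Take $c'=a$ in \eqref{family} and raise $\epsilon_1,\dots,\epsilon_J$ in turn from $0$ to $b-a$. This leads from $A_a$ to $A_b$. So it is enough to prove $A\prec A'$ for one convex bump $(W,h)$.

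Let $f$ be continuous on $\bar D'$ and of class $\cA^k$ on $A$. The bundle $f^*VTZ$ is topologically trivial over the convex set $A\cap\bar W$, so (S) provides a spray $F$ with core $f$ to which Proposition \ref{step} applies. The sections $F(\cdot,sa_j)$, $0\le s\le1$, join $f$ to $f^j$ over $A$. They are of class $\cA^k$, equal $f$ on $E$, and are $\cC^k$ close to $f$ for large $j$. By (E), this homotopy extends to one from $f$ to $f^j$ over $A'$, and then to a homotopy over $\bar D'$ starting at $f$.

\medskip\noindent\emph{The critical case.}
Let $p$ be a critical point. Subtract a constant from $\rho$ so that $\rho(p)=0$. We show that $A_{-c}\prec A_c$ for all small $c>0$.

Let $W\Subset D'\setminus\bar D$ be a ball about $p$ on which \eqref{normal} holds and $Z$ is trivial, and let $h$ be given by Lemma \ref{peak} at the level $0$. Take $c$ so small that $\bar D\subset\{\rho<-c\}$, $A_{3c}\subset D'$, and
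\begin{itemize}
\item $p$ is the only critical point in $\{-c\le\rho\le3c\}$,
\item $h$ is holomorphic near $A_{3c}$, and $A_{3c}\cap\{|h|\ge1\}\subset W$,
\item $A_{3c}\cap W\cap\{|\xi|^2\le c\}$ is a compact subset of $W\cap\{|h|>1\}$.
\end{itemize}
Below, a set described by conditions on $\xi$ and $Q$ is understood to lie in $W$.

\smallskip\noindent\emph{Step 1: A thin handle.}
We use the modification of $\rho$ introduced in \cite{For1}. Choose a smooth nonincreasing function $\beta:\RR\to[0,1]$, equal to $1$ near $-\infty$ and to $0$ on $[\log c,\infty)$, with $2|\beta'|<\lambda-1$. Define $\theta$ on $[0,\infty)$ by $\theta(0)=0$ and $\theta'(u)=\beta(\log u)$. Let $4\delta\in(0,c)$ be the largest $u$ with $\theta'(u)=1$. On $\{\rho<3c\}$ put
$$\tau=\rho+\theta(|\xi|^2)\ \text{ in }W,\qquad\tau=\rho+\theta(c)\ \text{ outside }W.$$
Then $\tau$ is of class $\cC^l$, $\rho\le\tau\le\rho+c$, and $\tau=Q$ where $|\xi|^2\le4\delta$. In $W$, twice the Levi matrix of $\tau$ in $z_1,\dots,z_d$ equals
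$$\operatorname{diag}(\lambda_i)-(1-\theta')I+2\theta''\xi\xi^T\ \ge\ (\lambda-1-2|\beta'|)\,I>0 .$$
Hence $\tau$ is strictly plurisubharmonic off $D$. Its critical points in $W$ form the disc $\{|\xi|^2\le4\delta,\ Q=0\}$, on which $\tau=0$. So $\tau$ has no critical values in $(0,2c]$, and the noncritical case gives
\begin{equation}\label{tau}
A_{-c}\subset\{\tau\le\epsilon\}\prec\{\tau\le2c\}\supset A_c,\qquad0<\epsilon\le\delta .
\end{equation}
It also gives $A_{-c}\prec A_{-\delta}$. Thus it remains to take a continuous section $f$ of class $\cA^k$ on $A_{-\delta}$ and make it of class $\cA^k$ on $A'=\{\tau\le\epsilon\}$ by a small deformation on $A_{-c}$. The number $\epsilon\in(0,\delta]$ may depend on $f$.

Consider the disc $M=\{|\xi|^2\le3\delta,\ Q=0\}\subset\RR^n$, its boundary sphere $S$, and the sets
$$U=A'\setminus\{|\xi|^2\le3\delta-\epsilon\},\qquad U_0=A'\setminus\{|\xi|^2<3\delta\},$$
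$$U'=\{|\xi|^2<3\delta+\epsilon,\ Q\le\epsilon\}.$$
The sets $U$ and $U'$ form a relatively open cover of $A'$, and $U\cap U'$ shrinks to $S$ as $\epsilon\to0$. On $U$ we have $\rho\le\tau-2\delta\le-\delta$, and on $A_{-c}\cap W$ we have $|\xi|^2\ge c$. Therefore
$$A_{-c}\subset U_0\subset U\subset A_{-\delta}.$$
Finally, $A'$ is obtained from $U_0$ by attaching the handle $M\times\{Q\le\epsilon\}$, so $U_0\cup M$ is a deformation retract of $A'$.

If $d=0$, then $U'$ is an ellipsoid disjoint from $U$, and we just deform $f$ to a constant on $U'$. Assume from now on that $d>0$.

\smallskip\noindent\emph{Step 2: A section over $A'$.}
Since $f$ is continuous on the ball $W$, the bundle $f^*VTZ$ is topologically trivial there. By (S), $f$ is the core of a spray $F$ over $A_{-\delta}$ which fixes $E$ and is dominating on $A_{-\delta}\cap\{|h|\ge1\}$. This set is a neighborhood of $S$ in $X$, because $\rho=-3\delta$ and $|h|>1$ on $S$.

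Identify $S\subset M$ with subsets of $\RR^n\times\{0\}\subset\CC^{n+m}$ and apply Lemma \ref{factor} to $f|_M$ and $F$. As $Y$ is Oka, $R$ is a locally uniform limit on $\Omega$ of entire maps $R_j$. By (C), $\varphi$ is a uniform limit near $S$ of polynomial maps $\varphi_j$. So the entire maps $G_j=R_j\circ\varphi_j$ converge to $F$ uniformly on a neighborhood of $S\times\{0\}$. They converge in the $\cC^k$ norm on $K\times P$ for a small compact neighborhood $K$ of $S$ and a small $P$. Now fix $\epsilon$ so that $U\cap U'\subset K$. As $K\subset\{|h|\ge1\}$, formula \eqref{glued} defines sections $f^j$ of class $\cA^k$ over $A'$.

\smallskip\noindent\emph{Step 3: The homotopy.}
Over $U_0$ we join $f$ to $f^j$ by $F(\cdot,sa_j)$, $0\le s\le1$. For large $j$ this homotopy has the required properties on $A_{-c}$. We claim that it extends to a homotopy from $f$ to $f^j$ over $U_0\cup M$.

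On $M$ we have $f^j=R_j\circ\psi_j$, where $\psi_j(x)=\varphi_j(x,b_j(x))$, and $\psi_j\to\psi$ uniformly on $S$. By Tietze's theorem, the maps $\psi_j|_S$ have continuous extensions $\tilde\psi_j$ which converge to $\psi$ uniformly on $M$. The maps $\tilde f^j=R_j\circ\tilde\psi_j$ then converge to $f$ uniformly on $M$. Since $R_j$ is entire, the linear homotopy from $\tilde\psi_j$ to $\psi_j$ shows that $\tilde f^j$ is homotopic to $f^j|_M$ relative to $S$.

The maps $f$ and $\tilde f^j$, together with the given homotopy over $S$, define a map from the boundary of $M\times[0,1]$ to $Y$. For large $j$ it is uniformly close to $(x,s)\mapsto f(x)$, so it extends over $M\times[0,1]$ by Tietze's theorem and the retraction in (D). Hence the same holds with $f^j$ in place of $\tilde f^j$, which proves the claim.

By (E), the homotopy extends to one from $f$ to $f^j$ over $A'$, and then to a homotopy over $\bar D'$ starting at $f$. In view of \eqref{tau}, this settles the critical case and proves the theorem for bundles with property (S).

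\medskip\noindent\emph{Verification of \textup{(S)}.}
First let $Z$ be the frame bundle of a vector bundle of class $\cA^k$ and rank $m$ over a compact strongly pseudoconvex domain $B\subset\CC^n$. Its fiber is Oka by (F), and $E=\emptyset$. Property (S) is evident here: take $F(x,t)=f(x)\exp t$ with $t\in\CC^{m\times m}$. So the theorem holds for this bundle, with $D=\emptyset$ and $\bar D'=B$. It shows that a topologically trivial vector bundle of class $\cA^k$ over $B$ has a frame of class $\cA^k$.

For an arbitrary $Z$, the bundle $f^*VTZ$ in (S) therefore has a frame of class $\cA^k$ over $B$. Theorem \ref{spray} now gives (S), and the proof is complete.
\end{proof}

\end{document}
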